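\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exs}{Examples}
\newtheorem*{pb}{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sz}{\mathsf{z}}

\begin{document}

\title[Quiddities of arbitrary dissections]
{Quiddities of arbitrary dissections and the\\
Conway-Coxeter equation with arbitrary monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Conley and Ovsienko counted the positive solutions of the Conway-Coxeter equation, which are the quiddities of 3-periodic polygon dissections, and asked for the number of quiddities of arbitrary dissections. We prove that the dissections of an $(n+2)$-gon into $m$ cells have asymptotically $\binom{n+2m-1}{2m-2}$ quiddities when $m/n$ stays below a computable constant, and exponentially fewer when $m/n$ stays above it. We also extend their exact count from the identity to every element and every conjugacy class of $\PSL(2,\Z)$, with a product formula for the classes of infinite order, and we count the solutions up to rotation and reflection.
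\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To a sequence of positive integers $a=(a_1,\ldots,a_N)$, $N\ge1$, attach the matrix
\begin{equation*}
M(a):=
\begin{pmatrix} a_1&-1\\ 1&\phantom{-}0\end{pmatrix}
\begin{pmatrix} a_2&-1\\ 1&\phantom{-}0\end{pmatrix}
\cdots
\begin{pmatrix} a_N&-1\\ 1&\phantom{-}0\end{pmatrix}.
\end{equation*}

\begin{defn}
\begin{itemize}
\item
The \textit{monodromy} of $a$ is the image of $M(a)$ in $\Gamma:=\PSL(2,\Z)$. Its \textit{total sum} is $T:=a_1+\cdots+a_N$.
\item
The \textit{Conway-Coxeter equation} is $M(a)=\pm\Id$.
\item
A \textit{dissection} cuts a convex $N$-gon into \textit{cells} along non-crossing diagonals. It is \textit{3-periodic} if each cell has a multiple of three sides. Its \textit{quiddity} is the sequence whose entry $a_i$ is the number of cells at vertex~$i$.
\end{itemize}
\end{defn}

We write $N=n+2$. A dissection into $m$ cells has $m-1$ diagonals, so its quiddity has $T=n+2m$.

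\subsection{The theorem of Conley and Ovsienko}
Quiddities of triangulations were introduced by Conway and Coxeter \cite{CC} in order to classify frieze patterns. Ovsienko \cite{Ov} showed that the positive solutions of the Conway-Coxeter equation are exactly the quiddities of 3-periodic dissections. Different dissections may share a quiddity, so counting these solutions is a separate problem. It was solved in \cite{CO1}.

\begin{thm}[Conley and Ovsienko \cite{CO1}] \label{COthm}
Let $Q_{n,m}$ be the number of quiddities of 3-periodic dissections of an $(n+2)$-gon into $m$ cells. Then
\begin{equation*}
\sum_{n,m\ge1}Q_{n,m}z^nw^m=\frac{wzP^2}{1-z^3P^3},
\qquad\text{where}\qquad
P(z,w)=1+\frac{wzP^2}{1-z^3P^2}.
\end{equation*}
\end{thm}

They also express $Q_{n,m}$ as a single sum of binomial terms. Their theorem can be read as a count of quiddities or as a count of solutions, and we extend it in both readings.

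\subsection{Arbitrary dissections}
The problem of dropping 3-periodicity is posed in \cite{CO1} and again in \cite{CO2}, where examples show that the surgery behind Theorem~\ref{COthm} no longer connects all dissections with a given quiddity.

The number of quiddities is at most the number of positive sequences with the right length and total sum. Our first result, Theorem~\ref{Threshold}, determines when this bound is asymptotically attained. There is a constant $\alpha_c$ such that almost every such sequence is a quiddity if $m/n$ stays below $\alpha_c$, while only an exponentially small fraction are if $m/n$ stays above it. To our knowledge, no asymptotic formula was previously known with $m$ proportional to~$n$ and $m/n$ bounded away from~$1$.

\subsection{Arbitrary monodromy}
Building on Theorem~\ref{COthm}, Mabilat \cite{Mab} counted the positive sequences whose monodromy is one of the two standard generators of $\Gamma$ or one of five related matrices. The enumeration of the sequences of trace zero was proposed in \cite{Ov}.

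Theorems~\ref{Element}--\ref{Coefficients} give the count, by length and total sum, for every element and every conjugacy class of $\Gamma$. Theorem~\ref{COthm} is the case of the identity. For every class of infinite order the answer is a product, with no summation. Theorem~\ref{Symmetry} then counts the solutions of the Conway-Coxeter equation up to rotation and reflection, as Moon and Moser \cite{MM} did for triangulations.

\subsection{Remarks and a remaining problem}
The exact formulas rest on first-passage decompositions of walks on a tree. This method is classical \cite{Woe}; see \cite{Alk} for a related count of words in the modular group.

For the threshold we translate the problem into one on non-crossing matchings in a random word. A transition of this kind was studied numerically and heuristically, for a model with independent constraints, by Lokhov, Valba, Tamm, and Nechaev \cite{LVTN}. Matchings in random words in free groups are treated in \cite{GK}. The entropy estimate in Lemma~\ref{Entropy} follows Marton \cite{Mar}, and the idea of forcing an event by a few sequential interventions appears in \cite{LLS, EMM}. Here each intervention is carried out by a recursive call, which produces a subcritical branching process.

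Theorem~\ref{Threshold} does not solve the problem of \cite{CO1} completely. It is asymptotic, and above the threshold it gives only an upper bound. We leave the following open.

\begin{pb}
Find the value of $\alpha_c$, and an asymptotic formula for the number of quiddities when $m/n$ tends to a limit in $[\alpha_c,1)$.
\end{pb}

\subsection{Organization}
The results are stated in Section~\ref{Results}. Sections~\ref{Walks} and~\ref{LB} prove the exact formulas. Section~\ref{Foldings} turns quiddities into words on three letters, Section~\ref{Counting} proves that the transition is sharp, and Section~\ref{Locating} bounds $\alpha_c$.

\section{Counting formulas} \label{Results}

\subsection{Quiddities of arbitrary dissections}

\begin{defn}
Let $Q^*_{n,m}$ be the number of distinct quiddities of all dissections of an $(n+2)$-gon into $m$ cells. Let
\begin{equation*}
B_{n,m}:=\binom{n+2m-1}{2m-2}
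\end{equation*}
be the number of positive sequences of length $n+2$ and total sum $n+2m$.
\end{defn}

\begin{thm} \label{Threshold}
There is a constant $\alpha_c$ with the following properties, in which $C$ and $c$ denote positive constants depending only on $\alpha$.
\begin{enumerate}
\item[(i)]
If $\alpha<\alpha_c$, then for $1\le m\le\alpha n$,
\begin{equation*}
(1-Ce^{-cm})\,B_{n,m}\le Q^*_{n,m}\le B_{n,m}.
\end{equation*}
Moreover, $Q^*_{n,m}/B_{n,m}\to1$ as $n\to\infty$, uniformly in this range.
\item[(ii)]
If $\alpha>\alpha_c$, then $Q^*_{n,m}\le Ce^{-cn}B_{n,m}$ for $m\ge\alpha n$.
\item[(iii)]
We have $\frac{\sqrt5-1}{4}\le\alpha_c\le\frac34$, and there is an algorithm computing $\alpha_c$ to any prescribed accuracy.
\end{enumerate}
\end{thm}

\subsection{Sequences with prescribed monodromy}
Set
\begin{equation*}
u:=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\quad
s:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
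R:=us=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
L:=u^2s=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\end{equation*}
The group $\Gamma$ is the free product of $\langle u\rangle\cong\Z_3$ and $\langle s\rangle\cong\Z_2$. Each of its elements is therefore uniquely of the form
\begin{equation} \label{Normal}
A=u^{e_0}su^{e_1}s\cdots su^{e_f},\qquad
e_0,e_f\in\{1,2,3\},\quad e_1,\ldots,e_{f-1}\in\{1,2\},
\end{equation}
with $f\ge0$. The conjugacy classes of finite order are those of $1$, $s$, $u$, and $u^2$. Every other class contains a non-empty word in $R$ and $L$, unique up to rotation.

\begin{defn}
\begin{itemize}
\item
A class of infinite order has \textit{type} $(r,l,d)$ if its word has $r$ letters $R$ and $l$ letters $L$, and $d$ is the largest integer such that the word is a $d$-th power.
\item
$S_{\cC}(N,T)$ is the number of positive sequences of length $N$ and total sum $T$ whose monodromy lies in the class $\cC$.
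\item
The power series $y(x,z)=zP(z,x^2)$ and $F(x,z)$ are determined by
\begin{equation} \label{yF}
y=z+\frac{x^2y^2}{1-zy^2},\qquad F=\frac{x}{1-zy^2}.
\end{equation}
\end{itemize}
\end{defn}

\begin{thm} \label{Element}
Let $A$ be as in \eqref{Normal}, and put $g:=\sum_{i=0}^f(e_i-1)$. The sum of $x^{T-N}z^N$ over all positive sequences with monodromy $A$ is
\begin{equation*}
\frac{zF^fy^g}{1-y^3}.
\end{equation*}
\end{thm}

The identity is $u^3$, with $f=0$ and $g=2$. Putting $w=x^2$ then gives Theorem~\ref{COthm}.

\begin{thm} \label{Class}
For $\cC\ne\{1\}$ we have $S_{\cC}(N,T)=N\,[x^{T-N}z^N]\,\Phi_{\cC}$, where
\begin{equation*}
\Phi_{\cC}=
\begin{cases}
F^{r+l}y^l/d & \text{if $\cC$ has type $(r,l,d)$,}\\[3pt]
\sum_{j\ge1,\ j\equiv e\ (\mathrm{mod}\ 3)}\ y^j/j & \text{if $u^e\in\cC$, $e=1,2$,}\\[3pt]
\sum_{j\ge1,\ j\ \mathrm{odd}}\ (Fy^2)^j/j & \text{if $s\in\cC$.}
\end{cases}
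\end{equation*}
\end{thm}

All of these series have explicit coefficients. Put $E_{f,g}(0,0):=1$, put $E_{f,g}(i,k):=0$ for $i<0$, and for all other $i,k\ge0$ put
\begin{equation*}
E_{f,g}(i,k):=\frac{g(f+i)+2fk}{(f+i+k)(g+2i+2k)}
\binom{f+i+k}{k}\binom{g+2i+2k}{i}.
\end{equation*}

\begin{thm} \label{Coefficients}
\begin{enumerate}
\item[(i)]
$F^fy^g=\sum_{i,k\ge0}E_{f,g}(i,k)\,x^{f+2i}z^{g+i+3k}$ for all $f,g\ge0$.
\item[(ii)]
If $\cC$ has type $(r,l,d)$, then $S_{\cC}(N,T)$ vanishes unless $T=3N+r-l-6k$ for an integer $k$ with $0\le3k\le N-l$. In that case it equals
\begin{equation*}
\frac Nd\cdot\frac{l(N+r-k)+2rk}{(N+r-2k)(2N-l-4k)}
\binom{N+r-2k}{k}\binom{2N-l-4k}{N-l-3k}.
\end{equation*}
\end{enumerate}
\end{thm}

Nothing is lost by working modulo $\pm\Id$. The abelianization $\SL(2,\Z)\to\Z_{12}$ with $R\mapsto1$ sends $M(a)$ to $T-3N$ and $-\Id$ to $6$, so $N$ and $T$ determine the sign.

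\begin{exs}
\begin{itemize}
\item
For $k=0$ the product reduces to $\frac ld\binom{2N-l-1}{N-1}$. When $r=0$, this is the binomial coefficient in the count of friezes of type $D$ by Fontaine and Plamondon \cite{FP}.
\item
The elements of trace zero form the class of $s$. The corresponding sequences have $T=3N-6k-3$, and their number is
\begin{equation*}
\sum_{j=0}^k\frac{N}{2j+1}\,E_{2j+1,\,4j+2}(N-3k-j-2,\ k-j).
\end{equation*}
Summing over $k$ gives $2,6,20,75,290,1134$ for $N=2,\ldots,7$. (A preprint version of \cite{Ov} has $278$ for $N=6$. Its list omits the twelve rotations and reflections of $(1,1,1,1,2,3)$.)
\end{itemize}
\end{exs}

\subsection{Solutions up to symmetry}
Let $\varphi$ be Euler's function, and write $\hat y:=y(x^2,z^2)$ and $\hat F:=F(x^2,z^2)$.

\begin{thm} \label{Symmetry}
Up to rotation, the number of positive solutions of the Conway-Coxeter equation of length $N$ and total sum $T$ is
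\begin{equation*}
O(N,T)=\frac1N\sum_{t\mid\gcd(N,T)}\varphi(t)
\sum_{\cC\ \text{of order dividing}\ t}S_{\cC}(N/t,T/t).
\end{equation*}
Up to rotation and reflection, it is
\begin{equation*}
\frac12\,O(N,T)+\frac14\,[x^{T-N}z^N]\,
\frac{(1+\hat F\hat y^2)\big((1+z\hat y)^2+x^2\hat y^2\big)}{1-\hat y^3}.
\end{equation*}
\end{thm}

\section{Walks on the trivalent tree} \label{Walks}

\subsection{Words, loops, and exits}
Encode a sequence $a$ by the word
\begin{equation} \label{Word}
\sx^{a_1-1}\sz\ \sx^{a_2-1}\sz\ \cdots\ \sx^{a_N-1}\sz.
\end{equation}
This is a bijection onto the words in $\sx$ and $\sz$ that end in $\sz$. Give the two letters the \textit{weights} $x$ and $z$, and the \textit{values} $us$ and $u$. Since $M(a_i)=(us)^{a_i-1}u$, the word \eqref{Word} has weight $x^{T-N}z^N$ and its value is the monodromy of $a$.

The cosets $A\langle u\rangle$ and $A\langle s\rangle$ are the vertices and edges of a trivalent tree, on which $\Gamma$ acts from the left. Each $A\in\Gamma$ corresponds to a \textit{flag,} that is, a vertex together with an incident edge. A word defines a walk on flags by right multiplication. The letter $\sz$ turns to the next edge at the current vertex, and $\sx$ turns to the next edge and crosses it.

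\begin{defn}
Consider the walk of a non-empty word from a flag $A$.
\begin{itemize}
\item
The word is a \textit{loop} if the walk is at its initial vertex after the last letter and after no other letter.
\item
For $e\in\{1,2,3\}$, the word is an \textit{$e$-exit} if the walk crosses the edge of the flag $Au^e$ at the last letter and at no other letter.
\end{itemize}
\end{defn}

A loop has value $u$, and an $e$-exit has value $u^es$.

\begin{lem} \label{Exits}
The generating function of the loops is $y$, and that of the $e$-exits is $Fy^{e-1}$.
\end{lem}

\begin{proof}
Let $Y$ count loops. An $e$-exit consists of a sequence of loops followed by $\sx$. The loops in positions $e,e+3,\ldots$ must be the single letter $\sz$, and the final $\sx$ must come in one of these positions. The $e$-exits are thus counted by $xY^{e-1}/(1-zY^2)$. A loop is either $\sz$, or $\sx$ followed by a 3-exit. Hence $Y$ satisfies the equation \eqref{yF} defining $y$.
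\end{proof}

\begin{proof}[Proof of Theorem~\ref{Element}]
A walk from $1$ to $A$ must cross the $f$ edges of the geodesic between their vertices. Cutting after the first crossing of each factors the word uniquely as an $e_0$-exit, \ldots, an $e_{f-1}$-exit, and then $j$ loops, where $j\equiv e_f$ mod~$3$. Conversely, every such product has value $A$. It ends in $\sz$ exactly when $j\ge1$ and the last loop is $\sz$. The loops therefore contribute $zy^{e_f-1}/(1-y^3)$, and Lemma~\ref{Exits} gives the result.
\end{proof}

\subsection{Conjugacy classes}
We use the following double counting. Let $\mathcal W$ be a rotation-invariant set of words of length $T$. Suppose that in each word exactly $j\ge1$ letters are marked, compatibly with rotation. Then
\begin{equation} \label{Rotate}
\tfrac1j\,\#\{\text{words in $\mathcal W$ whose last letter is marked}\}=\tfrac1T\,\#\mathcal W.
\end{equation}
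Rotation conjugates the value of a word. Marking the letters $\sz$ shows that $S_{\cC}(N,T)/N$ is $1/T$ times the number of all words of weight $x^{T-N}z^N$ with value in $\cC$. We evaluate the latter with a different marking.

\begin{proof}[Proof of Theorem~\ref{Class}]
Repeat a word of value $A\in\cC$ periodically in both directions. In the resulting walk, advancing time by $T$ is left multiplication by $A$. Rotating the word changes this walk only by a time shift and an element of $\Gamma$, so the markings below are compatible with rotation.

Suppose that $\cC$ has type $(r,l,d)$. Then $A$ translates a unique line of the tree, its axis, by $f:=r+l$ edges, and the walk runs from one end of the axis to the other. Mark the first crossing of each edge of the axis. There are $f$ marks per period. A word ending in a mark is a product of $f$ exits with $e\in\{1,2\}$, whose values spell one of the $f/d$ distinct rotations of the word of $\cC$.

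Conversely, take such a product and repeat it. The edges crossed at the ends of the exits form an invariant line, which is the axis. Until its last letter, each exit stays behind its own edge and hence behind all later ones, so these crossings are the marks. The words ending in a mark are thus counted by $(f/d)F^fy^l$. By \eqref{Rotate}, we divide by $f$.

If $A$ has order $3$, it fixes a unique vertex and permutes the three branches there, so the walk visits this vertex. Mark the letters after which it is there. The words with $j$ marks that end in a mark are the products of $j$ loops. They have value $u^j$ and contribute $y^j/j$.

If $A$ has order $2$, it reverses a unique edge, which the walk must cross. Mark all crossings of this edge. The words with $j$ marks that end in a mark are the products of $j$ exits with $e=3$. They have value $s^j$ and contribute $(Fy^2)^j/j$.
\end{proof}

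\subsection{Reflections}

\begin{proof}[Proof of Theorem~\ref{Symmetry}]
A solution fixed by a rotation of order $t$ is the $t$-fold repetition of a sequence whose monodromy has order dividing $t$. Burnside's lemma gives the first formula.

For the second we must count the rotation classes preserved by reversal. These correspond to the reversal-invariant cyclic words of value $1$. By Burnside's lemma for the dihedral group, their number is the average number of words fixed by a reflection. Their generating function is therefore half the total weight of the non-empty words
\begin{equation*}
b\,v\,b'\,\tilde v
\end{equation*}
of value $1$, summed over all triples $(b,v,b')$. Here $\tilde v$ is the reversal of the word $v$, and each of $b,b'$ is a letter or empty.

Let $*$ be the anti-automorphism of $\Gamma$ fixing $u$ and $s$. If $v$ has value $A$, then $\tilde v$ has value $uA^*u^{-1}$, as one checks on letters. Identifying $b$ and $b'$ with their values, the condition becomes $A(b'u)A^*=b^{-1}u$. The parity of the number of factors $s$ shows that both or neither of $b,b'$ is $\sx$. Put $\sigma:=s$ in the first case and $\sigma:=1$ in the second. Then
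\begin{equation*}
b^{-1}u=\kappa\sigma\kappa^*,\qquad b'u=\lambda\sigma\lambda^*,
\end{equation*}
where $\kappa$ is $u^2$ if $b$ is empty and $1$ otherwise, and $\lambda$ is $u^2$ if $b'$ is empty and $u$ otherwise.

Thus $X:=\kappa^{-1}A\lambda$ must satisfy $X\sigma X^*=\sigma$. This equation is invariant under $X\mapsto Xs$. It fails if the reduced word of $X$ ends in $u^{\pm1}$, because a power of $u$ then survives in $X\sigma X^*$. Its solutions are therefore $X=1$ and $X=s$.

Let $j$ be the number of non-empty words among $b,b'$. The two values of $Au$ are $u$ and $u^2su^2$ for $j=0$; $u^2$ and one of $u^2su^3$, $u^3su^2$ for $j=1$; and $u^3$ and $u^3su^3$ for $j=2$. Theorem~\ref{Element}, applied to $v\sz$, shows that the admissible $v$ are counted by $y^j(1+Fy^2)/(1-y^3)$. Each letter of $v$ is used twice, so we replace $(x,z)$ by $(x^2,z^2)$. Summing over $(b,b')$ produces the factor $1+2z\hat y+(z^2+x^2)\hat y^2$.

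Finally, the number of classes under rotation and reflection is half the sum of $O(N,T)$ and the number of reversal-invariant rotation classes.
\end{proof}

\section{Lagrange-B\"urmann inversion} \label{LB}

We use the inversion formula in the following form \cite{FS}: if $v=t\phi(v)$, then $\nu[t^\nu]\psi(v)=[v^{\nu-1}]\psi'(v)\phi(v)^\nu$ for $\nu\ge1$.

\begin{proof}[Proof of Theorem~\ref{Coefficients}]
Put $y=z(1+v)$, $\xi:=x^2z$, and $\zeta:=z^3$. Then \eqref{yF} becomes
\begin{equation*}
v=(\xi+\zeta v)(1+v)^2,\qquad F=\frac{xv}{\xi(1+v)^2}.
\end{equation*}
Hence $F^fy^g=x^fz^g\xi^{-f}\psi(v)$, where $\psi(v):=v^f(1+v)^{g-2f}$. Its lowest term is $x^fz^g$. For $(i,k)\ne(0,0)$, set $\nu:=f+i+k$ and $\beta:=g+2i+2k$. Scaling $\xi$ and $\zeta$ by $t$ and inverting, we find
\begin{align*}
[\xi^{f+i}\zeta^k]\,\psi(v)
&=\frac1\nu\binom\nu k\,[v^{f+i-1}]\,\psi'(v)(1+v)^{2\nu}\\
&=\frac1\nu\binom\nu k\left(f\binom\beta i+(g-2f)\binom{\beta-1}{i-1}\right).
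\end{align*}
This is $E_{f,g}(i,k)$, because $f\beta+(g-2f)i=g(f+i)+2fk$. Part~(ii) follows from Theorem~\ref{Class} on taking $f=r+l$, $g=l$, and $i=N-l-3k$.
\end{proof}

\section{Foldings of words} \label{Foldings}

\subsection{Good words}
From now on, words are over the alphabet $\{1,2,3\}$ unless stated otherwise. A \textit{gap} is the space between two consecutive letters, and a \textit{factor} is a run of consecutive letters.

\begin{defn}
Write a word around a circle. Call a set of disjoint chords joining its gaps \textit{admissible} if the letters in each region of the disk have sum at least $3$.
\begin{itemize}
\item
A \textit{folding} is an admissible set of chords that matches all the gaps in pairs. The word is \textit{foldable} if it has a folding.
\item
The word is \textit{good} if an admissible set of chords matches all its gaps except the one between its last and first letters.
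\end{itemize}
\end{defn}

Foldable words have even length and good words have odd length. For example, $3$ and $231$ are good, but $131$ is not.

\begin{lem} \label{Basic}
\begin{enumerate}
\item[(i)]
Both sides of any chord of a folding are good, and a product of two good words is foldable. Every inner gap of a good word is an end of a good factor.
\item[(ii)]
Goodness and foldability are preserved by reversal, by increasing a letter, and by replacing a letter with a good word.
\item[(iii)]
If $v$ has length $k$, then $3^{k+1}v$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), restrict the matching to one side of a chord, or join the two unmatched gaps of the product. In (ii), after a replacement the region that held the old letter contains a whole region of the inserted word, so its sum is at least $3$. For (iii), use nested chords around the middle letter.
\end{proof}

\subsection{Quiddities as foldable words}
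Let $a$ have length $N=n+2$ and total sum $n+2m$, with $m\ge2$. The word \eqref{Word} contains $\ell:=2m-2$ letters $\sx$. Reading it cyclically, let $b_j-1$ be the number of letters $\sz$ between the $j$-th letter $\sx$ and the next one. Put $w_j:=\min(b_j,3)$. For example, the quiddity $(1,3,1,2,2)$ of a triangulated pentagon gives $w=1323$.

\begin{lem} \label{Encode}
The sequence $a$ is a quiddity if and only if $w_1\cdots w_\ell$ is foldable.
\end{lem}

\begin{proof}
Regard the letters $\sz$ as the edges of the polygon, and the letters $\sx$ as ends of diagonals, $a_i-1$ of them at vertex $i$. These ends are the gaps of $w$. A non-crossing perfect matching of them defines a plane multigraph bounded by the polygon, and every dissection with quiddity $a$ arises in this way. The number of sides of a face is the sum of the $b_j$ in its region. Hence a dissection gives a folding.

Conversely, the multigraph of a folding has no face with fewer than three sides. It has no interior vertices, so an innermost loop or pair of parallel edges would bound such a face. It is therefore simple, and its chords form a dissection with quiddity $a$.
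\end{proof}

\subsection{Independent letters}
For $0<p<1$, put $q:=1-p$ and $\alpha(p):=p/(2q)$. Let $\mu_p$ be the law giving the letters $1,2,3$ the probabilities $p$, $pq$, $q^2$. Under $\bP_p$ the letters are independent with law $\mu_p$. Let $\rho_\ell(p)$ be the probability that a word of length $\ell$ is foldable.

\begin{lem} \label{Transfer}
Fix $p$ and $\alpha$, and let $\ell=2m-2\ge2$.
\begin{enumerate}
\item[(i)]
If $\alpha<\alpha(p)$, then $1-Q^*_{n,m}/B_{n,m}=O\big(1-\rho_\ell(p)\big)$ for $m\le\alpha n$.
\item[(ii)]
If $\alpha>\alpha(p)$, then $Q^*_{n,m}/B_{n,m}\le2\rho_\ell(p)$ for $m\ge\alpha n$ and $n$ large.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi(N)$ be the probability that a uniformly random composition $(b_1,\ldots,b_\ell)$ of $N+\ell$ gives a foldable word. By \eqref{Rotate}, a rotation-invariant property has the same frequency among the words of weight $x^\ell z^N$ ending in $\sz$ as among those ending in $\sx$. Lemma~\ref{Encode} thus gives $Q^*_{n,m}/B_{n,m}=\pi(n+2)$.

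In a uniform composition of $N+\ell$, choose the $j$-th part with probability $b_j/(N+\ell)$ and increase it by $1$. A composition $b'$ is obtained with probability proportional to $\sum_j(b'_j-1)=N+1$, so the result is again uniform. By Lemma~\ref{Basic}(ii), $\pi$ is non-decreasing.

Now take the $b_j$ independent, with $\bP(b_j=b)=pq^{b-1}$, and let $Z:=\sum_j(b_j-1)$. Given $Z$ the composition is uniform, so $\rho_\ell(p)=\bE\,\pi(Z)$. Therefore
\begin{equation*}
1-\rho_\ell(p)\ge\big(1-\pi(N)\big)\,\bP(Z\le N),\qquad
\rho_\ell(p)\ge\pi(N)\,\bP(Z\ge N).
\end{equation*}
Since $\bE Z=(m-1)/\alpha(p)$, Markov's inequality gives (i) and the law of large numbers gives (ii).
\end{proof}

\section{Counting quiddities} \label{Counting}

\begin{defn}
Let $\tau\le\infty$ be the length of the shortest good prefix of an infinite word. Call $p$ \textit{recurrent} if $\bP_p(\tau<\infty)=1$, and \textit{transient} otherwise. Set
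\begin{equation*}
p_c:=\sup\{p:\ p\text{ is recurrent}\},\qquad \alpha_c:=\alpha(p_c).
\end{equation*}
\end{defn}

Decreasing $p$ increases the letters stochastically, so every $p<p_c$ is recurrent. We will see in Section~\ref{Locating} that $0<p_c<1$.

\subsection{Below the threshold}
The first step is to show that any decrease of a recurrent $p$ gives $\tau$ an exponential tail.

\begin{lem} \label{Entropy}
Let $p'<p$, and put $q':=1-p'$ and $\delta:=\min(q'-q,\ q'^2-q^2)$. Suppose that
\begin{equation} \label{Criterion}
\eta:=\bP_p(\tau\le K)>e^{-2\delta^2}
\end{equation}
for some $K$. Then $\bP_{p'}(\tau>j)$ decays exponentially in $j$.
\end{lem}

\begin{proof}
Let $G$ be the shortest good prefix under $\bP_p$, conditioned on $\tau\le K$. None of its possible values is a proper prefix of another, so $G$ can be generated letter by letter. Let $\nu_v$ be the law of the next letter after the proper prefix $v$. The probability of each value of $G$ is $1/\eta$ times its probability under $\bP_p$. Taking logarithms and expectations gives
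\begin{equation*}
\bE\sum_{v}\KL(\nu_v\,\|\,\mu_p)=\log(1/\eta)<2\delta^2,
\end{equation*}
where $v$ runs over the proper prefixes of $G$ and $\KL$ is relative entropy.

Call $v$ \textit{hard} if the total variation distance from $\nu_v$ to $\mu_p$ exceeds $\delta$. By Pinsker's inequality, a hard prefix contributes at least $2\delta^2$ to the sum. The expected number of hard prefixes of $G$ is therefore less than $1$. If $v$ is not hard, then $\nu_v\{2,3\}\le q'$ and $\nu_v\{3\}\le q'^2$, so $\mu_{p'}$ stochastically dominates $\nu_v$.

Consider the following recursive procedure. Generate $G$ letter by letter. If the current prefix is not hard, output the next letter. If it is hard, generate the next letter without outputting it, run an independent copy of the whole procedure to supply the output in its place, and then resume.

The calls form a Galton-Watson tree with mean offspring less than $1$ and at most $K$ children per call. If there are more than $j$ calls, then the first $j$ have at least $j$ children in total, which is exponentially unlikely. The output $W$ has at most $K$ letters per call, so $|W|$ has an exponential tail. By Lemma~\ref{Basic}(ii) and induction on the tree, $W$ is good.

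Finally, take independent uniform variables $U_1,U_2,\ldots$ on $[0,1]$. Draw the $j$-th output letter as the $U_j$-quantile of the relevant law $\nu_v$, using separate randomness for the letters that are not output. Let $w_j$ be the $U_j$-quantile of $\mu_{p'}$. Then $w$ has law $\bP_{p'}$, and $w_j\ge W_j$ for $j\le|W|$. Thus $\tau(w)\le|W|$.
\end{proof}

\begin{prop} \label{Below}
If $p'<p_c$, then $1-\rho_\ell(p')$ decays exponentially as $\ell\to\infty$ through even values.
\end{prop}

\begin{proof}
Any $p\in(p',p_c)$ satisfies \eqref{Criterion} for large $K$. Under $\bP_{p'}$, cut the infinite word into successive shortest good prefixes $g_1,g_2,\ldots$. Their lengths are independent and identically distributed, with an exponential tail.

Write the first $\ell$ letters as $g_1\cdots g_Jv$, with $J$ maximal, and put $\varepsilon:=1/(2\bE\tau)$. Outside an event of exponentially small probability, $J\ge\varepsilon\ell+2$ and each of $g_1,\ldots,g_{\ell+1}$ is shorter than $\varepsilon\ell$. Then $J\ge|v|+2$. The $g_i$ have odd length, so $3^Jv$ has even length. It therefore has the form $3\cdot3^{k+1}v'$ with $|v'|=k$. By Lemma~\ref{Basic} it is foldable, and so is $g_1\cdots g_Jv$.
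\end{proof}

\subsection{Above the threshold}

\begin{lem} \label{Barrier}
Let $p$ be transient, and fix a gap in a bi-infinite random word. With probability $\theta:=\bP_p(\tau=\infty)^2>0$, no good factor begins or ends there. Almost surely, the longest good factor within distance $D$ of the gap has length $o(D)$ as $D\to\infty$.
\end{lem}

\begin{proof}
The first claim follows from independence and reversal symmetry. By the ergodic theorem the gaps with this property have density $\theta$, so their spacings within distance $D$ are $o(D)$. By Lemma~\ref{Basic}(i), none of them is an inner gap of a good factor.
\end{proof}

\begin{prop} \label{Above}
If $p$ is transient, then $\rho_\ell(p)$ decays exponentially in $\ell$.
\end{prop}

The idea is that transience forces a folding to have many long, parallel chords. Cutting along one of them gives two smaller foldable words, in each of which the position of the cut can be recognized. Such positions are rare, and this yields a contracting recursion for $\rho_\ell$.

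Fix a transient $p$. By Lemma~\ref{Barrier} there is an integer $D_0\ge40$ such that, with probability at least $1-\theta/20$, a given gap has the following property for every $D\ge D_0$:
\begin{equation} \label{Sparse}
\begin{gathered}
\text{neither the $D$ letters before the gap nor the $D$ letters after it}\\
\text{contain a good factor of length at least $D/5$.}
\end{gathered}
\end{equation}
Let $H$ be a large integer, to be chosen at the end, and put $h:=\lfloor\theta H/60\rfloor$. We assume that $h\ge D_0$.

\begin{defn}
\begin{itemize}
\item
In a cyclic word of length $\ell\ge10H$, a gap is \textit{regular} if \eqref{Sparse} holds for $D_0\le D\le2H$. It is \textit{blocked} if no good factor of length at most $H$ begins or ends there.
\item
Such a word is \textit{typical} if at least $0.9\,\theta\ell$ gaps are blocked and at most $0.1\,\theta\ell$ gaps are not regular.
\item
In a cyclic word of length greater than $H$, a position is a \textit{tip} if, for every integer $D\in[D_0,h]$, it lies in a good factor of length between $D/2$ and $D$, while the $2D$ letters after it contain no good factor of length at least $D/2$.
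\item
A good word $g$ with $|g|>H$ is \textit{pointed} if the last position of the cyclic word $g3$ is a tip.
\end{itemize}
\end{defn}

\begin{lem} \label{Typical}
A word of length $\ell\ge10H$ is typical with probability at least $1-2e^{-c\ell/H}$, where $c:=\theta^2/1600$.
\end{lem}

\begin{proof}
Janson's inequality \cite[Theorem~2.1]{Jan} states that if a sum of $\ell$ indicators can be split into $\chi$ families, each consisting of independent variables, then it exceeds its mean by $t$ with probability at most $\exp(-2t^2/(\chi\ell))$, and likewise for the lower tail. A gap is blocked with probability at least $\theta$ and irregular with probability at most $\theta/20$. Both events depend only on the $4H$ nearest letters, so greedy coloring gives $\chi\le8H$. Take $t=\theta\ell/20$.
\end{proof}

\begin{lem} \label{Rare}
A word of length $j>H$ is pointed with probability at most $D_0\,\rho_{j+1}(p)/(q^2h)$.
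\end{lem}

\begin{proof}
One tip cannot follow another at a distance $D\in[D_0,h]$. Indeed, the good factor of length between $D/2$ and $D$ through the second would lie among the $2D$ letters after the first. Any $h$ consecutive positions thus contain at most $D_0$ tips. By rotation invariance, a word of length $j+1$ is foldable with a tip in its last position with probability at most $(D_0/h)\rho_{j+1}(p)$. This event includes all words $g3$ with $g$ pointed, and the letter $3$ has probability $q^2$.
\end{proof}

\begin{lem} \label{Cuts}
If a word of length $\ell\ge10H$ is typical and foldable, then at least $\theta\ell/2$ of its $\ell$ rotations are products of two pointed words.
\end{lem}

\begin{proof}
Fix a folding. Call a chord \textit{long} if each of its sides has more than $H$ letters. The chord at a blocked gap is long, so there are at least $0.45\,\theta\ell$ long chords.

The regions and chords of the folding are the vertices and edges of a tree. A chord separating two long chords is long, so the long chords form a subtree. Its leaves cut off disjoint factors of length greater than $H$, so there are at most $\ell/H$ of them.

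For a region with exactly two long chords, call the two factors lying between those chords its \textit{flanks.} Flanks of different regions are disjoint. Split the subtree at each vertex of degree at least $3$, and at each vertex of degree $2$ whose flanks have total length greater than $H$. This leaves at most $2\ell/H+\ell/H$ paths.

Call a long chord \textit{deep} if its path continues for at least $h$ chords on each side of it. At most $6h\ell/H\le0.1\,\theta\ell$ long chords are not deep, and at most $0.1\,\theta\ell$ have an irregular end. There remain at least $\theta\ell/4$ deep chords with regular ends, and they have at least $\theta\ell/2$ ends. It suffices to prove that each side $g$ of such a chord $e_0$ is pointed.

Let $D\in[D_0,h]$. Since $2D\le H<|g|$, property \eqref{Sparse} shows that the first $2D$ letters of $g$ contain no good factor of length at least $D/2$. It remains to find a good factor through the last position of $g3$.

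The chords inside $g$, together with $e_0$, form a folding of $g3$. Let $e_0,e_1,\ldots,e_h$ be the successive chords of the path on the side of $g$, and let $J_k$ be the side of $e_k$ in $g3$ that contains the added letter. Each $J_k$ is good and $|J_0|=1$. Moreover, $J_{k+1}$ consists of $J_k$ and two flanks, of total length between $2$ and $H$. Let $k$ be the last index with $|J_k|\le D$. Then $k<h$, and $D':=|J_{k+1}|$ lies in $(D,2H]$.

Suppose that $|J_k|<D/2$. Then one of the two flanks is longer than $D'/4$. It has the form $v_0g_1v_1\cdots g_jv_j$ with $j\ge1$, where the $v_i$ are letters of its region and the $g_i$ are good factors cut off by chords. If $j\ge2$ the flank is itself good, and if $j=1$ it becomes good on deleting its two end letters. In either case it contains a good factor longer than $D'/4-2\ge D'/5$. But this flank lies among the first $D'$ or the last $D'$ letters of $g$, which contradicts the regularity of the ends of $e_0$. Hence $D/2\le|J_k|\le D$.
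\end{proof}

\begin{proof}[Proof of Proposition~\ref{Above}]
By Lemma~\ref{Cuts}, Markov's inequality, and rotation invariance, the probability of being typical and foldable is at most $2/\theta$ times the probability of being a product of two pointed words. For given lengths the two factors are independent. Lemmas~\ref{Typical} and~\ref{Rare} therefore give
\begin{equation*}
\rho_\ell\le2e^{-c\ell/H}+\kappa\sum_{\substack{j+k=\ell+2\\ j,k<\ell}}\rho_j\rho_k,
\qquad\text{where}\quad
\kappa:=\frac2\theta\Big(\frac{D_0}{q^2h}\Big)^2=O(H^{-2}).
\end{equation*}
This also holds for $\ell<10H$, where the first term exceeds $1$. Put $V_\ell:=\sum_{j=1}^\ell\rho_je^{cj/(2H)}$. Summing the inequality, we obtain
\begin{equation*}
V_\ell\le4H/c+\kappa V_{\ell-1}^2,\qquad V_0=0.
\end{equation*}
The constants $c$ and $D_0$ do not depend on $H$, so we may choose $H$ with $16\kappa H\le c$. Induction then gives $V_\ell\le8H/c$ for all $\ell$. Thus $\rho_\ell\le(8H/c)\,e^{-c\ell/(2H)}$.
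\end{proof}

\begin{proof}[Proof of Theorem~\ref{Threshold}(i) and (ii)]
If $\alpha<\alpha_c$, choose $p<p_c$ with $\alpha<\alpha(p)$. The inequality in (i) follows from Lemma~\ref{Transfer}(i) and Proposition~\ref{Below}, the case $m=1$ being trivial. For uniform convergence it remains to treat each fixed $m\ge2$. As $n\to\infty$, all parts of a random composition into $\ell$ parts are at least $3$ with probability tending to $1$, and $3^\ell$ is foldable.

If $\alpha>\alpha_c$, choose $p>p_c$ with $\alpha(p)<\alpha$, and apply Lemma~\ref{Transfer}(ii) and Proposition~\ref{Above}.
\end{proof}

\section{Locating the threshold} \label{Locating}

The three lemmas of this section prove Theorem~\ref{Threshold}(iii).

\begin{lem}
If $q^2+q>1$, then $p$ is recurrent. Hence $\alpha_c\ge(\sqrt5-1)/4$.
\end{lem}

\begin{proof}
Call a letter \textit{rich} if it belongs to a factor $2^j3$ with $j\ge0$, and \textit{poor} otherwise. The \textit{excess} of a prefix is its number of rich letters minus its number of poor letters. Cutting after each $3$ divides the word into independent blocks. A block has on average $1/q^2$ letters, of which $1/(1-pq)$ are rich. The hypothesis says that $2/(1-pq)>1/q^2$, so the excess tends to infinity almost surely. Since the word may begin with a long run of $3$'s, with positive probability every non-empty prefix also has positive excess. We work on this event.

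We claim that a prefix of excess $k$ ending in a $3$ or in a poor letter is a product $X_1\cdots X_k$, where each $X_i$ is good or is the letter $2$, and $X_k$ is good. Appending $2^j3$ adds $j+1$ such factors. When a poor letter $v$ is appended we have $k\ge2$, and $X_{k-1}X_kv$ is good by Lemma~\ref{Basic}(ii), since $231$ is. The claim follows by induction.

As the excess tends to infinity, each $X_i$ eventually stops changing. This factors the whole word as $X_1X_2\cdots$, and infinitely many factors are good because there are infinitely many $3$'s. Now $2^j32^j$ is good, so $X_1\cdots X_{2j+1}$ is good whenever $X_{j+1}$ is. With positive probability there are thus infinitely many good prefixes. By Lemma~\ref{Barrier}, $p$ is not transient.
\end{proof}

\begin{lem}
We have $\rho_\ell(3/5)\to0$. Hence $p_c\le3/5$ and $\alpha_c\le3/4$.
\end{lem}

\begin{proof}
First let the letters have the law $\nu:=(0.95,\,0.046,\,0.004)$. A region with $j$ chords has $j$ letters. Their sum is at least $3$ with probability $0.004$ if $j=1$, with probability $1-0.95^2$ if $j=2$, and always if $j\ge3$.

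A non-crossing perfect matching of $\ell=2m-2$ gaps is determined by the numbers $j_1,\ldots,j_m$ of chords of its regions, listed in order of first appearance, and $\sum_i(j_i-2)=-2$. Taking $t=0.06$, a union bound shows that the word is foldable with probability at most
\begin{equation*}
t^2\Big(\frac{0.004}{t}+1-0.95^2+\frac{t}{1-t}\Big)^m\le0.228^m.
\end{equation*}

The relative entropy of $\mu_{3/5}=(0.6,\,0.24,\,0.16)$ with respect to $\nu$ is $0.7109\ldots$. By the law of large numbers, the likelihood ratio of a word is at most $e^{0.72\ell}$ with $\bP_{3/5}$-probability tending to $1$. Thus $\rho_\ell(3/5)\le o(1)+(0.228\,e^{1.44})^m$, and $0.228\,e^{1.44}<0.97$. Proposition~\ref{Below} now gives $p_c\le3/5$.
\end{proof}

\begin{lem}
The number $p_c$, and hence $\alpha_c$, is computable.
\end{lem}

\begin{proof}
Every rational $p'<p_c$ admits a rational $p>p'$ and an integer $K$ satisfying \eqref{Criterion}. This condition can be verified by a finite computation, and it implies $p'\le p_c$. We give a similar certificate for upper bounds.

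Let $\gamma_r$ be the $\bP_p$-probability that a word of length $r$ is good. By removing innermost chords, one sees that a word is good exactly when it can be reduced to $3$ by merges $v\,3\,v'\mapsto\min(v+v',3)$. These merges organize the word into a ternary tree of factors.

If $r\ge40$, descending along longest children leads to a factor of length in $(r/4,3r/4]$. This factor either merges to $3$, or has the form $1g1$ where $g$ merges to $3$. So a good word of length $r$ has a good factor of length in $[r/5,3r/4]$ whose replacement by $3$ leaves a good word. Summing over the position of this factor gives $\gamma_r\le q^{-2}r^2\max\gamma_j\gamma_k$, where $r/5\le j,k<r$. The numbers $\beta_r:=625\,q^{-2}r^2\gamma_r$ therefore satisfy $\beta_r\le\max\beta_j\beta_k$ over the same range.

Suppose that for some $K\ge40$ we have $\beta_r\le1$ whenever $K/5\le r<K$. Then $\beta_r\le1$ for all larger $r$, so $\rho_\ell(p)\le\sum_r\gamma_r\gamma_{\ell-r}\to0$, and $p\ge p_c$ by Proposition~\ref{Below}. Conversely, if $p>p_c$, then $\gamma_r\le q^{-2}\rho_{r+1}(p)$ decays exponentially by Proposition~\ref{Above}, so such a $K$ exists.

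Enumerating the certificates of both kinds produces lower and upper bounds converging to $p_c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alk}
G.~Alkauskas, \textit{The modular group and words in its two generators,} arXiv:1512.02596.

\bibitem{CO1}
C.~H.~Conley, V.~Ovsienko, \textit{Quiddities of polygon dissections and the Conway-Coxeter frieze equation,} Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\ \textbf{24} (2023), 2125--2170.

\bibitem{CO2}
C.~H.~Conley, V.~Ovsienko, \textit{Counting quiddities of polygon dissections,} arXiv:2202.00269.

\bibitem{CC}
J.~H.~Conway, H.~S.~M.~Coxeter, \textit{Triangulated polygons and frieze patterns,} Math.\ Gaz.\ \textbf{57} (1973), 87--94 and 175--183.

\bibitem{EMM}
O.~Etesami, S.~Mahloujifar, M.~Mahmoody, \textit{Computational concentration of measure: optimal bounds, reductions, and more,} arXiv:1907.05401.

\bibitem{FS}
P.~Flajolet, R.~Sedgewick, \textit{Analytic combinatorics,} Cambridge University Press, 2009.

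\bibitem{FP}
B.~Fontaine, P.-G.~Plamondon, \textit{Counting friezes in type $D_n$,} J.~Algebraic Combin.\ \textbf{44} (2016), 433--445.

\bibitem{GK}
S.~Gadgil, M.~Krishnapur, \textit{Random words in free groups, non-crossing matchings and RNA secondary structures,} arXiv:2007.12109.

\bibitem{Jan}
S.~Janson, \textit{Large deviations for sums of partly dependent random variables,} Random Structures Algorithms \textbf{24} (2004), 234--248.

\bibitem{LLS}
D.~Lichtenstein, N.~Linial, M.~Saks, \textit{Some extremal problems arising from discrete control processes,} Combinatorica \textbf{9} (1989), 269--287.

\bibitem{LVTN}
A.~Y.~Lokhov, O.~V.~Valba, M.~V.~Tamm, S.~K.~Nechaev, \textit{Phase transition in random planar diagrams and RNA-type matching,} arXiv:1307.2170.

\bibitem{Mab}
F.~Mabilat, \textit{\'El\'ements de comptage sur les g\'en\'erateurs du groupe modulaire et les $\lambda$-quiddit\'es,} arXiv:2502.01328.

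\bibitem{Mar}
K.~Marton, \textit{A simple proof of the blowing-up lemma,} IEEE Trans.\ Inform.\ Theory \textbf{32} (1986), 445--446.

\bibitem{MM}
J.~W.~Moon, L.~Moser, \textit{Triangular dissections of $n$-gons,} Canad.\ Math.\ Bull.\ \textbf{6} (1963), 175--178.

\bibitem{Ov}
V.~Ovsienko, \textit{Partitions of unity in $\SL(2,\Z)$, negative continued fractions, and dissections of polygons,} Res.\ Math.\ Sci.\ \textbf{5} (2018), Paper No.~21; arXiv:1710.02996.

\bibitem{Woe}
W.~Woess, \textit{Random walks on infinite graphs and groups,} Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
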